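\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}[definition]{Assumption}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\newtheorem{thm}{Theorem}

\newcommand{\BA}{\mathbb A}
\newcommand{\BC}{\mathbb C}
\newcommand{\BG}{\mathbb G}
\newcommand{\BK}{\mathbb K}
\newcommand{\BT}{\mathbb T}
\newcommand{\CA}{\mathcal A}
\newcommand{\CF}{\mathcal F}
\newcommand{\CH}{\mathcal H}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\CR}{\mathcal R}
\newcommand{\FM}{\mathfrak M}
\newcommand{\FS}{\mathfrak S}
\newcommand{\FW}{\mathfrak W}
\newcommand{\FX}{\mathfrak X}
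\newcommand{\FY}{\mathfrak Y}
\newcommand{\FZ}{\mathfrak Z}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}

\title[$K$-theoretic wall-crossing]{$K$-theoretic wall-crossing via the pole order filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Karpov and Moreira attach $K$-theoretic invariants $\delta$ and $\varepsilon$ to stacks of semistable objects in an abelian category. They derive wall-crossing formulas for them from Halpern-Leistner's virtual non-abelian localization theorem. We give a short direct proof of these formulas, in operational $K$-homology, which uses neither that theorem nor the structure theory behind it. The contribution of a Harder--Narasimhan stratum is computed from the de Rham complex of a Koszul algebra, together with the fact that extensions form a linear space.
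\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Invariants that count semistable objects in an abelian category jump when the stability condition crosses a wall. For motivic invariants the jump is easy to explain. The moduli stack on the wall is a disjoint union of Harder--Narasimhan (HN) strata, and each stratum contributes a product in a Hall algebra \cite{Jo1}. Joyce \cite{Jo2} and Liu \cite{Liu} obtained formulas of the same shape for virtual invariants in homology and $K$-theory, using auxiliary moduli spaces built from a framing functor.

Karpov and Moreira \cite{KM} showed that no framing is needed in $K$-theory. They take the geometric content of their proof from the virtual non-abelian localization theorem \cite{HL3}. That theorem is proved using categories of highest weight cycles, which in turn rest on the baric structures and duality theory for derived $\Theta$-strata developed in \cite{HL2}.

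The purpose of this paper is to prove the wall-crossing theorem of \cite{KM} without this machinery. Like them, we assume no framing functor, quotient presentation or resolution property.

\subsection{Summary of results}
Let $\CA$ be a good abelian category in the sense of \cite{KM}, and let $\BK(\CA)$ be its $K$-Hall algebra. The class $\delta^\mu_\alpha\in\BK(\CA)$ records Euler characteristics on the stack $\FM_\alpha^\mu$ of $\mu$-semistable objects of class $\alpha$, and $\varepsilon_\alpha^\mu$ is its logarithm. Definitions and hypotheses are recalled in Section \ref{sec: prelim}. Below, $\alpha$ is a permissible class, and the sums run over decompositions $\alpha=\gamma_1+\ldots+\gamma_n$ with every $\FM^\mu_{\gamma_i}$ non-empty.

\begin{thm}[=Theorem \ref{thm: dominant}]\label{thm: A}
If $\mu_0$ dominates $\mu$ at $\alpha$, then
\[\delta_\alpha^{\mu_0}=\sum_{\substack{\mu(\gamma_1)>\ldots>\mu(\gamma_n)\\ \mu_0(\gamma_1)=\ldots=\mu_0(\gamma_n)}}\delta^\mu_{\gamma_1}\ast\ldots\ast\delta^\mu_{\gamma_n}\,.\]
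\end{thm}

\begin{thm}[=Theorem \ref{thm: general}, Remark \ref{rmk: joycepath}]\label{thm: B}
Suppose that $\mu$ and $\mu'$ are the endpoints of a continuous path crossing finitely many walls. Then, with Joyce's coefficients $S$ and $\tilde U$,
\begin{align*}
\delta_\alpha^{\mu'}&=\sum S(\gamma_1,\ldots,\gamma_n;\mu,\mu')\,\delta^\mu_{\gamma_1}\ast\ldots\ast\delta^\mu_{\gamma_n}\,,\\
\varepsilon_\alpha^{\mu'}&=\sum \tilde U(\gamma_1,\ldots,\gamma_n;\mu,\mu')\,[[\ldots[\varepsilon^\mu_{\gamma_1},\varepsilon^\mu_{\gamma_2}],\ldots],\varepsilon^\mu_{\gamma_n}]\,.
\end{align*}
\end{thm}

The proof of Theorem \ref{thm: A} imitates the motivic one. By excision, an Euler characteristic on $\FM_\alpha^{\mu_0}$ is a sum of Euler characteristics of local cohomology along the HN strata. We compute each of these in two steps.
\begin{enumerate}
\item The order of pole filters local cohomology, with graded pieces $\Sym^kN\otimes\det N[-\rk N]$, where $N$ is the normal complex. This involves no group action, and we read it off from a basis of monomials (Section \ref{sec: pole}).
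\item A stratum is a tower of total spaces of Ext complexes over a product of semistable stacks. Scaling the extension classes to zero moves the computation to that product (Section \ref{sec: stratum}).
\end{enumerate}
These steps produce the two factors in the kernel of the $K$-Hall product. Theorem \ref{thm: B} then follows from a product formula for $S$, which shows that the right hand sides are locally constant as $\mu$ moves along the path.

\begin{example}
For the quiver with two vertices and $m$ parallel arrows, the rigidified stack in dimension $(1,1)$ is $\BA^m/\BG_m$. In one chamber its strata are $\mathbb P^{m-1}$ and the origin. The local cohomology at the origin lies in degree $m$ and is spanned by the monomials $x_1^{-\nu_1}\cdots x_m^{-\nu_m}$ with all $\nu_i\geq1$. Hence
\[\chi(\BA^m/\BG_m,\CO(d))=\chi(\mathbb P^{m-1},\CO(d))+(-1)^m\dim\Sym^{-d-m}\BC^m\,.\]
Step (1) is this computation with some odd variables added.
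\end{example}

\subsection{Relation to earlier work}
The statements, the invariants and the $K$-Hall algebra are due to \cite{KM}. The strategy of combining excision, pole order and weights is that of Teleman and Teleman--Woodward \cite{Tel,TW} for smooth stacks. Halpern-Leistner extended their formula to quasi-smooth local quotient stacks in \cite{HL1} and to general $\Theta$-stratifications in \cite{HL3}. We treat only HN strata, whose linear structure makes step (2) easy. The scaling map used there is a case of the $\Theta$-action of \cite{HL2}.

The filtration in step (1) is not new either. It is essentially contained in Zhao's vanishing theorem for derived blow-ups \cite{Zha}, which relies on derived Rees algebras \cite{Hek} and on Jiang's generalization of Serre's theorem \cite{Jia}. We keep the idea of working on the Rees algebra, but prove what we need from scratch. The de Rham model of that algebra is suggested by \cite{Bha}, and the complex \eqref{eq: integralforms} is a version of the integral forms of Bernstein--Leites \cite{BL}. Our contribution is the resulting elementary route to the wall-crossing formulas.

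\subsection{Notation and conventions}\label{subsec: notation}
Stacks are derived Artin stacks, locally of finite type over $\BC$, with affine diagonal. Functors are derived, degrees are cohomological, amplitude means Tor amplitude, and evident pullbacks are omitted. We write $K^\ast(\FX)=K_0(\mathsf{Perf}(\FX))$. The stack of sections of a perfect complex $H$ is denoted by $\Tot(H)$.

The letter $T$ denotes an arbitrary test stack. For $\FX$ of finite type, $\int_\FX$ is the pushforward of complexes along $\FX\times T\to T$. We use the following standard facts freely.
\begin{itemize}
\item Pushforward along a quasi-compact morphism commutes with colimits and base change, satisfies the projection formula, and has finite cohomological dimension locally on the target \cite[Section 1.4]{DG}.
\item A quasi-smooth closed subscheme of a smooth scheme is locally the spectrum of a Koszul algebra \cite[Proposition 2.3.8]{KR}. So a quasi-smooth stack of finite type has bounded structure sheaf.
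\item For a closed subset $Z$ with open complement $j$, the local cohomology $\CH_Z(W)$ is the fiber of $W\to j_\ast j^\ast W$. It commutes with pullback. If $Z=\{f_1=\ldots=f_a=0\}$, it is the \v Cech complex $W\otimes\bigotimes_i(\CO\to\CO[f_i^{-1}])$.
\end{itemize}

\section{Preliminaries: stability conditions and the $K$-Hall algebra}\label{sec: prelim}

\subsection{Moduli stacks and stability conditions}
Let $\FM$ be the stack of non-zero objects of $\CA$, with connected components $\FM_\alpha$. It is open in the moduli stack of a saturated dg category \cite{TV}, and its tangent complex at $F$ is $\RHom(F,F)[1]$. On $\FM^n$ we have the direct sum map $\Sigma\colon\FM^n\to\FM$ and the perfect complexes
\[\Ext_{ij}=\RHom(F_i,F_j)\,,\qquad \Ext_<=\bigoplus_{i<j}\Ext_{ij}\,,\qquad\Ext_>=\bigoplus_{i>j}\Ext_{ij}\,.\]

A (weak) stability condition $\mu$ assigns to each class a slope in a totally ordered set, so that $\mu(\alpha+\beta)$ lies weakly between $\mu(\alpha)$ and $\mu(\beta)$. An object $E$ is semistable if $\mu(E')\leq\mu(E)\leq\mu(E/E')$ for all $0\neq E'\subsetneq E$. It is immediate that extensions of semistable objects of equal slope are semistable. Likewise, a direct summand of a semistable object is semistable of the same slope.

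A tuple of classes $\gamma=(\gamma_1,\ldots,\gamma_n)$, with sum $|\gamma|$, is called \emph{$\mu$-effective} if every $\FM^\mu_{\gamma_i}$ is non-empty. It is a \emph{$\mu$-HN type} if $\mu(\gamma_1)>\ldots>\mu(\gamma_n)$. We let $\FS_\gamma$ be the stack of filtrations
\[0=E_0\subset E_1\subset\ldots\subset E_n\qquad\text{with}\qquad F_i=E_i/E_{i-1}\in\FM^\mu_{\gamma_i}\,.\]
We fix a set of \emph{permissible} classes, and require the following of every stability condition.

\begin{assumption}\label{ass}
HN filtrations exist, and for every permissible $\alpha$:
\begin{enumerate}
\item $\FM_\alpha^\mu\subseteq\FM_\alpha$ is open, of finite type and quasi-smooth, and has a proper good moduli space.
\item The HN types of sum $\alpha$ have a partial order such that the objects of type $\leq\gamma$ form an open substack $\FM_{\leq\gamma}$, and $E_\bullet\mapsto E_n$ is a closed immersion $\FS_\gamma\to\FM_{\leq\gamma}$.
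\item Only finitely many tuples $([F_1],\ldots,[F_n])$ arise from semistable objects $F_1\oplus\ldots\oplus F_n$ of class $\alpha$, and their entries are permissible.
\end{enumerate}
\end{assumption}

These conditions hold under the standing assumptions of \cite[Section 2.2]{KM}. The good moduli space, which is needed to define the invariants, comes from \cite{AHLH}. Condition (2) concerns only classical truncations, and restates their hypothesis of a pseudo $\Theta$-stratification adapted to $\mu$. Indeed, their stratum contains the HN filtrations of type $\gamma$ as an open substack. It contains nothing else, because it embeds in $\FM$ with image the objects of type $\gamma$.

\subsection{The $K$-Hall product and the invariants}
Scalar automorphisms grade every complex $W$ on $\FM^n\times T$ by weights in $\mathbb Z^n$. Let $W_0$ be the summand of weight zero. Complexes on the rigidification $(\FM^\rig)^n\times T$ are the same as complexes of weight zero \cite{BS}, and the other summands push forward to zero on $T$. Put
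\[\Gamma_n=\Sym(\Ext_<[1])\otimes\det(\Ext_<)^\vee[\rk\Ext_<]\otimes\Sym(\Ext_>^\vee[-1])\,.\]
The weights of $\Ext_<$ and $\Ext_>^\vee$ are $e_j-e_i$ with $i<j$, and the linear form $e_j\mapsto j$ is positive on all of them. A perfect complex has finitely many weights over a quasi-compact open. Therefore:
\begin{equation}\label{eq: weights}
\parbox{0.85\textwidth}{if $W$ is perfect, then over any quasi-compact open only finitely many symmetric powers contribute to $(W\otimes\Gamma_n)_0$, which is thus perfect.}
\end{equation}

An element of $K_\ast(\FM^\rig)$ is a family of $K^\ast(T)$-linear maps $\phi_T\colon K^\ast(\FM^\rig\times T)\to K^\ast(T)$ compatible with pullback in $T$. The $K$-Hall algebra is $\BK(\CA)=K_\ast(\FM^\rig)\otimes\mathbb Q$, with product
\[(\phi\ast\psi)_T(V)=\psi_T\,\phi_{\FM^\rig\times T}\big((\Sigma^\ast V\otimes\Gamma_2)_0\big)\,.\]
For permissible $\alpha$ one defines
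\[(\delta^\mu_\alpha)_T(V)=\Big[\int_{\FM_\alpha^\mu}V\Big]\,,\qquad \varepsilon^\mu_\alpha=\sum_\gamma\frac{(-1)^{n-1}}{n}\,\delta^\mu_\gamma\,.\]
Here $\delta^\mu_\gamma=\delta^\mu_{\gamma_1}\ast\ldots\ast\delta^\mu_{\gamma_n}$, and $\gamma$ runs over the finitely many effective tuples of sum $\alpha$ and constant slope. We define $\varepsilon^\mu_\gamma$ as the analogous product. The next lemma shows that all this makes sense, and that the $\delta$ classes generate an associative algebra.

\begin{lemma}\label{lem: product}
Let $\gamma$ have permissible entries and let $\FZ=\prod_i\FM^\mu_{\gamma_i}$. Then $\int_\FZ$ preserves perfect complexes, and for any bracketing of the product $\delta^\mu_\gamma$ we have
\[(\delta^\mu_\gamma)_T(V)=\Big[\int_\FZ\Sigma^\ast V\otimes\Gamma_n\Big]\,.\]
\end{lemma}
\begin{proof}
For the first claim we integrate one factor at a time, so let $n=1$ and $T=\Spec A$, and let $W$ be perfect. As $\int_\FZ W$ is bounded above, its perfectness can be tested after base change to $H^0(A)$ \cite[Section 2.7.3]{Lur}. So let $A$ be classical. Then $W$ has bounded coherent cohomology. So does $\int_\FZ W$, because pushforward to a good moduli space is exact and preserves coherence \cite[Theorem 4.16]{Alp}, and that space is proper. For $A$-modules $M$, the complexes
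\[M\otimes_A\int_\FZ W=\int_\FZ W\otimes(\CO_\FZ\boxtimes M)\]
are bounded below uniformly in $M$. Hence $\int_\FZ W$ has finite amplitude and is perfect.

The formula follows by induction from the projection formula and the isomorphism
\[\Gamma_{m+n}\simeq(\Gamma_m\boxtimes\Gamma_n)\otimes(\Sigma\times\Sigma)^\ast\Gamma_2\,,\]
which expresses the biadditivity of $\RHom$. The subscript $0$ in the definition of $\ast$ can be dropped under the integral, since $\Gamma_m$ and $\Gamma_n$ have weight zero for the simultaneous scaling of their arguments.
\end{proof}

\section{Local cohomology and the pole order filtration}\label{sec: pole}

\subsection{Filtrations}
A \emph{filtration} of a complex $P$ is a diagram $\ldots\to P_k\to P_{k+1}\to\ldots$ with colimit $P$, such that on every quasi-compact open we have $P_k=0$ for $k\ll0$. We also view it as the graded $\CO[t]$-module $\bigoplus_kP_k$. Setting $t=1$ gives $P$, and setting $t=0$ gives $\gr P=\bigoplus_kP_k/P_{k-1}$. If $\gr P$ vanishes on an open set, then so do all the $P_k$. The functors $\int_\FX$ take filtrations to filtrations.

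\begin{lemma}\label{lem: gr}
If $\gr P$ is perfect, then $P$ is perfect and $[P]=[\gr P]$.
\end{lemma}
\begin{proof}
On a quasi-compact open the filtration is finite. This proves perfectness, and it proves the equality when the stack is quasi-compact. In general, $P'=\bigoplus_{k<0}P_k$ and $P''=\bigoplus_{k>0}P/P_k$ are locally finite sums, hence perfect. The transition maps give triangles
\[P'\to P'\oplus P_0\to\gr_{\leq0}P\,,\qquad \gr_{>0}P\to P/P_0\oplus P''\to P''\,,\]
so $[P_0]=[\gr_{\leq0}P]$ and $[P/P_0]=[\gr_{>0}P]$.
\end{proof}

\subsection{The pole order filtration}

\begin{proposition}\label{prop: pole}
Let $i\colon\FS\to\FX$ be a closed immersion between quasi-smooth stacks of finite type, and suppose that $N=\cone(\BT_\FS\to i^\ast\BT_\FX)$ has rank $r$. Then $\CH_\FS(\CO_\FX)$ has a filtration with associated graded
\[\bigoplus_{k\geq0}i_\ast\big(\Sym^kN\otimes\det N[-r]\big)\,.\]
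\end{proposition}

The morphism $i$ itself need not be quasi-smooth, and $r$ may be negative.

\begin{proof}
Write $L=N^\vee=\mathbb L_{\FS/\FX}[-1]$.

\smallskip
\textit{Step 1: The de Rham algebra.} Let $A\to B$ be a map of non-positively graded commutative dg algebras, with $B=(A[z],\partial)$ semifree on a set of variables $z$. Consider the algebra of polynomial differential forms
\[R=\Sym_B(\Omega^1_{B/A}[-1])[t]=A[z,dz,t]\,,\qquad\text{with differential }D=\partial+t\,d\,.\]
Give it a second grading, called \emph{order}, in which $B$, $dz$ and $t$ have orders $0$, $-1$ and $1$. Then $D$ preserves the order, and
\[R|_{t=0}=\Sym_B(\mathbb L_{B/A}[-1])\,,\qquad A\xrightarrow{\ \sim\ }R|_{t=1}\,.\]
The second statement is the Poincar\'e lemma: replacing the variables $dz$ by $Dz=\partial z+dz$ identifies $R|_{t=1}$ with $A\otimes\BC[z,Dz]$.

A map of graded $\BC[t]$-complexes which is a quasi-isomorphism at $t=0$ and at $t=1$ is a quasi-isomorphism. So the functor $(A\to B)\mapsto R$ preserves quasi-isomorphisms. It also commutes with base change in $A$. Applied to $i$, it therefore defines a graded quasi-coherent $\CO_\FX[t]$-algebra $\CR$ with
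\[\CR|_{t=0}=i_\ast\Sym L\,,\qquad\CR|_{t=1}=\CO_\FX\,.\]

\textit{Step 2: Coordinates.} Embed an affine chart of $\FX$ in a smooth scheme $\Spec Q$. After localizing, $i$ is given by a $Q$-algebra map of Koszul algebras
\[\varphi\colon A=Q[\theta_1,\ldots,\theta_b]\longrightarrow Q[\xi_1,\ldots,\xi_a]\,,\qquad\partial\xi_l=f_l\,.\]
A semifree model of the target is the mapping cylinder $B=A[\xi_1,\ldots,\xi_a,\eta_1,\ldots,\eta_b]$, where $\partial\eta_j=\theta_j-\varphi(\theta_j)$. Put $x_l=d\xi_l$ and $y_j=d\eta_j$, so that $R=B[x,y,t]$. The $x_l$ are cycles of degree $0$, and the $y_j$ are odd of degree $-1$. In particular $L$ has amplitude $[-1,0]$ and $r=a-b$.

Let $\CP$ be the local cohomology of $\CR$ along the homogeneous ideal of $H^0(\CR)$ generated by the elements of negative order. It is a graded $\CR$-module. In our chart the ideal is $(x_1,\ldots,x_a)$, and $R$ is a bounded above complex of free $\BC[x]$-modules. The \v Cech complex thus gives
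\begin{equation}\label{eq: integralforms}
\CP\simeq R\otimes_{\BC[x]}\frac{1}{x_1\cdots x_a}\BC[x_1^{-1},\ldots,x_a^{-1}]\,[-a]\,.
\end{equation}
This has a $B$-basis of monomials $t^m\,y_J\,x^{-\nu}$, where $m\geq0$, $J\subseteq\{1,\ldots,b\}$ and all $\nu_l\geq1$. Each has order $m-|J|+|\nu|\geq r$. So $\CP$ vanishes in orders below $r$, and is a filtration of $\CP|_{t=1}$.

At $t=1$ we have $D\xi_l=f_l+x_l$, so the ideal becomes $(f_1,\ldots,f_a)$. Hence $\CP|_{t=1}=\CH_\FS(\CO_\FX)$.

At $t=0$ we get $i_\ast G$, where $G=\bigoplus_{k\geq0}G_{r+k}$ is the local cohomology of $\Sym L$ along the zero section. Its lowest piece $\omega=G_r$ is a line bundle placed in degree $r$, with local generator $y_1\cdots y_b/(x_1\cdots x_a)$. The multiplication
\[\Sym^kL\otimes G_{r+k}\to\omega\]
is a perfect pairing, since the monomials $x^\nu y_J$ and $x^{-\nu}y_{J^c}/(x_1\cdots x_a)$ with $|\nu|+|J|=k$ are dual bases up to sign. Therefore $G_{r+k}\simeq\Sym^kN\otimes\omega$, globally on $\FS$.

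\smallskip
\textit{Step 3: The determinant.} It remains to show that $\omega\simeq\det N[-r]$. Both sides depend only on $L$ and commute with pullback.

Suppose first that $L=\cone(L_1\to L_0)$ for vector bundles $L_1,L_0$ of ranks $b,a$. The Koszul filtration of the $\Sym L_0$-module $\Sym L$ has pieces $\Sym L_0\otimes\Lambda^jL_1[j]$ for $0\leq j\leq b$. The local cohomology of $\Sym L_0$ starts in order $a$ with $\det L_0^\vee[-a]$. So only $j=b$ contributes in order $r$, and
\[\omega\simeq\det L_0^\vee\otimes\det L_1[b-a]=\det N[-r]\,.\]

In general, we must trivialize the line bundle $\mathcal L=\omega\otimes\det L[r]$. Consider the smooth morphism $p\colon\FW=\Tot(L^{\oplus m})\to\FS$. Let $\FW^\circ$ be the open substack where the universal map $\CO^m\to p^\ast L$ is surjective on $H^0$. There the fiber of this map is a vector bundle, so $p^\ast\mathcal L$ is trivial on $\FW^\circ$ by the first case.

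Let $h$ bound the dimension of $H^0(L|_s)$ for $s\in\FS$. The complement $Z$ of $\FW^\circ$ has codimension greater than $m-h$ in every fiber of $p$. Hence the pullback of any coherent sheaf on $\FS$ has depth greater than $m-h$ along $Z$ \cite[Theorem 23.3]{Mat}. Since $\mathcal L$ has finitely many cohomology sheaves, $\CH_Z(p^\ast\mathcal L)$ lies in degrees $\geq2$ for $m\gg0$. So the trivializing section extends to $\FW$. The extension vanishes nowhere, since otherwise its zero locus would have codimension at most $1$ in some fiber. Its restriction to the zero section trivializes $\mathcal L$.
\end{proof}

\section{The contribution of a Harder--Narasimhan stratum}\label{sec: stratum}

Fix a tuple $\gamma$ with permissible entries, and write $\FS=\FS_\gamma$ and $\FZ=\prod_i\FM^\mu_{\gamma_i}$. In this section we assume that $\FS\to\FM$ is a closed immersion into a quasi-smooth open substack $\FX\subseteq\FM$ of finite type. Let $\sigma\colon\FZ\to\FS$ be the map given by split filtrations.

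\subsection{The stack of filtrations}
On $\FZ$, every $\Ext_{ij}[1]$ is a summand of $\Sigma^\ast\BT_\FX$, so it has amplitude $[-1,1]$. Let $\FY_j$ be the stack of data $(E_1\subset\ldots\subset E_j;F_{j+1},\ldots,F_n)$, so that $\FY_1=\FZ$ and $\FY_n=\FS$. An extension of $F_j$ by $E_{j-1}$ is a map $F_j\to E_{j-1}[1]$. Hence
\[\FY_j=\Tot(H_j)\to\FY_{j-1}\,,\qquad H_j=\RHom(F_j,E_{j-1})[1]\,.\]
Each $H_j$ is an iterated extension of the $\Ext_{ji}[1]$ with $i<j$, so it has amplitude $[-1,1]$. Thus all $\FY_j$ are quasi-smooth and of finite type.

The tangent complex of $\FS$ is the complex of filtered endomorphisms, shifted by $1$. Along $\sigma$, its map to $\BT_\FX$ is the inclusion of $\bigoplus_{i\geq j}\Ext_{ij}[1]$ in $\bigoplus_{i,j}\Ext_{ij}[1]$. Writing $N$ for the normal complex of $\FS$ in $\FX$, we obtain
\begin{equation}\label{eq: normal}
\sigma^\ast N=\Ext_<[1]\,,\qquad\bigoplus_jH_j|_\FZ=\Ext_>[1]\,.
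\end{equation}

\begin{lemma}\label{lem: scaling}
Let $W$ be perfect on $\FS\times T$. Starting from $\int_\FS W$ and passing $n-1$ times to the associated graded of a filtration, one obtains
\[\int_\FZ\sigma^\ast W\otimes\Sym(\Ext_>^\vee[-1])\,.\]
\end{lemma}
\begin{proof}
Let $q\colon\FY_j\to\FY_{j-1}$ be the projection and $s$ its zero section. The tautological map $\Sym H_j^\vee\to q_\ast\CO$ is an isomorphism. Indeed, the base is Noetherian with bounded structure sheaf, so this can be checked at field-valued points \cite[Section 2]{Nee}. Over a field $k$, the stack $\Tot(H_j)$ is a product of copies of $\BA^1$, $\Spec\Sym(k[1])$ and $B\BG_a$. The first two cases are tautological, and $R\Gamma(B\BG_a,\CO)=k\oplus k[-1]$ in characteristic zero.

A point of $\BA^1/\BG_m$ is a line bundle $\ell$ with a map $\tau\colon\ell\to\CO$. Define
\[(\BA^1/\BG_m)\times\FY_j\to\FY_j\]
by replacing the extension class $e\colon F_j\to E_{j-1}[1]$ with $e\otimes\tau\colon F_j\otimes\ell\to E_{j-1}[1]$. This map is the identity at $1\in\BA^1$ and is $s\circ q$ at $0$. The pullback of a perfect complex $W$ on $\FY_j\times T$ is a perfect graded $\CO[t]$-module, so its grading is locally bounded below. It is therefore a filtration of $W$ with associated graded $q^\ast s^\ast W$. Thus $\int_{\FY_j}W$ has a filtration with associated graded
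\[\int_{\FY_{j-1}}s^\ast W\otimes\Sym H_j^\vee\,.\]

We may replace the integrand by its summand of weight zero for the scaling of $F_j$. This summand is perfect, because $H_j^\vee$ has weight $1$. So we can repeat the argument for $j=n,\ldots,2$ and conclude by \eqref{eq: normal}. The discarded summands integrate to zero in the final expression too, since $H_2,\ldots,H_{j-1}$ do not involve $F_j$.
\end{proof}

\subsection{Local cohomology along the stratum}

\begin{proposition}\label{prop: stratum}
If $V$ is perfect on $\FM^\rig\times T$, then $\int_\FX V\otimes\CH_\FS(\CO_\FX)$ is perfect and has class $(\delta^\mu_\gamma)_T(V)$.
\end{proposition}
\begin{proof}
By Proposition \ref{prop: pole}, this complex has a filtration with associated graded
\[\bigoplus_{k\geq0}\int_\FS W_k\,,\qquad W_k=V\otimes\Sym^kN\otimes\det N[-\rk N]\,.\]
Lemma \ref{lem: scaling} gives a chain of $n-1$ filtrations leading from $\int_\FS W_k$ to a complex $Q_k$. By \eqref{eq: normal},
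\[\bigoplus_{k\geq0}Q_k=\int_\FZ\Sigma^\ast V\otimes\Gamma_n\,.\]
By \eqref{eq: weights}, on a quasi-compact open of $T$ we have $Q_k=0$ for $k\gg0$, and then the whole $k$-th chain vanishes there. So the direct sum of the chains is again a chain of filtrations. It ends in a perfect complex of class $(\delta^\mu_\gamma)_T(V)$ by Lemma \ref{lem: product}. Now apply Lemma \ref{lem: gr} to each of the $n$ filtrations, starting from the last.
\end{proof}

\section{The wall-crossing formula}\label{sec: wc}

\subsection{Dominant wall-crossing formula}
As in \cite{KM}, we say that $\mu_0$ \emph{dominates} $\mu$ at $\alpha$ if the $\mu_0$-semistable objects of class $\alpha$ are exactly those whose $\mu$-HN factors all have the same $\mu_0$-slope.

\begin{theorem}\label{thm: dominant}
If $\mu_0$ dominates $\mu$ at a permissible class $\alpha$, then $\delta_\alpha^{\mu_0}=\sum_\gamma\delta^\mu_\gamma$. The sum is over the $\mu$-effective $\mu$-HN types of sum $\alpha$ on which $\mu_0$ is constant.
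\end{theorem}
\begin{proof}
The stack $\FM_\alpha^{\mu_0}$ consists of all objects of these types, including the split ones. By Assumption \ref{ass}(3) for $\mu_0$, there are finitely many such types and their entries are permissible. List them as $c_1,\ldots,c_m$, compatibly with the partial order, and put
\[\FX_j=\FM_\alpha^{\mu_0}\cap\bigcup_{i\leq j}\FM_{\leq c_i}\,.\]
These are quasi-smooth open substacks of finite type, with $\FX_0=\emptyset$ and $\FX_m=\FM_\alpha^{\mu_0}$. By Assumption \ref{ass}(2), $\FS_{c_j}\to\FX_j$ is a closed immersion with complement $\FX_{j-1}$. So for $V$ perfect on $\FM^\rig\times T$ we have triangles
\[\int_{\FX_j}V\otimes\CH_{\FS_{c_j}}(\CO)\longrightarrow\int_{\FX_j}V\longrightarrow\int_{\FX_{j-1}}V\,.\]
By Proposition \ref{prop: stratum} and induction on $j$, the middle term is perfect of class $\sum_{i\leq j}(\delta^\mu_{c_i})_T(V)$. Take $j=m$.
\end{proof}

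\subsection{General wall-crossing formula}
What remains is combinatorics. Write $\gamma_{\leq i}=\gamma_1+\ldots+\gamma_i$ and $\gamma_{>i}=\gamma_{i+1}+\ldots+\gamma_n$. Let $\one\{\cdot\}$ be $1$ or $0$ according as the condition holds or fails. Joyce's coefficient \cite[Section 4]{Jo1} is a product over the gaps of $\gamma$:
\begin{equation}\label{eq: S}
S(\gamma;\mu,\mu')=\prod_{i=1}^{n-1}\Big(\one\{\mu(\gamma_i)>\mu(\gamma_{i+1})\}-\one\{\mu'(\gamma_{\leq i})>\mu'(\gamma_{>i})\}\Big)\,.
\end{equation}
His coefficient $U$ is obtained in two steps, by summing over the ways to cut $\gamma$ into consecutive blocks $\gamma^1,\ldots,\gamma^l$ of lengths $n_1,\ldots,n_l$. Omitting $\mu,\mu'$ from the notation,
\[S^{\log}(\gamma)=\sum_{\mu'(|\gamma^j|)=\mu'(|\gamma|)}\frac{(-1)^{l-1}}{l}\prod_jS(\gamma^j)\,,\qquad
U(\gamma)=\sum_{\substack{\mu\text{ constant}\\\text{on each }\gamma^j}}\frac{S^{\log}(|\gamma^1|,\ldots,|\gamma^l|)}{n_1!\cdots n_l!}\,.\]
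We quote two facts about these numbers. First, $S(\gamma;\mu,\mu)=0$ for $n>1$ \cite[Theorem 4.5]{Jo1}. Second, in a free associative algebra, the sum of $U(\gamma)X_{\gamma_1}\cdots X_{\gamma_n}$ over the reorderings of a given tuple is a Lie polynomial \cite[Theorem 5.4]{Jo1}. By definition, the $\tilde U(\gamma)$ are its coefficients in terms of nested commutators.

\begin{definition}\label{def: path}
A family $(\mu_t)_{t\in[0,1]}$ of stability conditions is a \emph{continuous path crossing finitely many walls} if:
\begin{enumerate}
\item For all classes $\beta,\beta'$, the set $\{t:\mu_t(\beta)<\mu_t(\beta')\}$ is open.
\item For permissible $\alpha$, let $\CF_\alpha$ be the set of tuples $\gamma$ of sum $\alpha$ which, for some $s,t$, are $\mu_s$-effective with $S(\gamma;\mu_s,\mu_t)\neq0$ or $U(\gamma;\mu_s,\mu_t)\neq0$. Then $\CF_\alpha$ is finite and its tuples have permissible entries.
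\end{enumerate}
\end{definition}

\begin{lemma}\label{lem: nearby}
Fix $t$ and a permissible class $\alpha$. Then $\mu_t$ dominates $\mu_s$ at $\alpha$ for all $s$ near $t$.
\end{lemma}
\begin{proof}
If $E$ is $\mu_s$-semistable of class $\alpha$, then its $\mu_t$-HN type $\gamma$ has $S(\gamma;\mu_t,\mu_s)=1$, so it lies in the finite set $\CF_\alpha$. If $n>1$, the inequality $\mu_t(\gamma_1)>\mu_t(\gamma_{>1})$ persists for $s$ near $t$, which contradicts semistability. So for $s$ near $t$, $\mu_s$-semistability implies $\mu_t$-semistability in class $\alpha$. The same then holds for the finitely many entries of tuples in $\CF_\alpha$.

Now let $E$ of class $\alpha$ have $\mu_s$-HN type $\gamma$. Suppose either that $E$ is $\mu_t$-semistable or that $\mu_t$ is constant on $\gamma$. In both cases $S(\gamma;\mu_s,\mu_t)=1$, so $\gamma\in\CF_\alpha$. For $s$ near $t$, the factors of $E$ are therefore $\mu_t$-semistable, with $\mu_t(\gamma_1)\geq\ldots\geq\mu_t(\gamma_n)$. Such an extension is $\mu_t$-semistable exactly when these slopes are all equal.
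\end{proof}

\begin{theorem}\label{thm: general}
Let $(\mu_t)$ be a continuous path from $\mu$ to $\mu'$ crossing finitely many walls, and let $\alpha$ be permissible. Then, summing over $\mu$-effective tuples of sum $\alpha$,
\begin{align*}
\delta_\alpha^{\mu'}&=\sum_\gamma S(\gamma;\mu,\mu')\,\delta^\mu_\gamma\,,\\
\varepsilon_\alpha^{\mu'}&=\sum_\gamma U(\gamma;\mu,\mu')\,\varepsilon^\mu_\gamma=\sum_\gamma\tilde U(\gamma;\mu,\mu')\,[[\ldots[\varepsilon^\mu_{\gamma_1},\varepsilon^\mu_{\gamma_2}],\ldots],\varepsilon^\mu_{\gamma_n}]\,.
\end{align*}
\end{theorem}
\begin{proof}
\textit{Step 1: Reduction to local constancy.} The last equality is the definition of $\tilde U$. Since $\exp$ and $\log$ are inverse series, the definition of $U$ inverts to
\begin{equation}\label{eq: inverse}
S^{\log}(\gamma)=\sum_{\substack{\mu\text{ constant}\\\text{on each }\gamma^j}}U(|\gamma^1|,\ldots,|\gamma^l|)\prod_j\frac{(-1)^{n_j-1}}{n_j}\,.
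\end{equation}
Merging entries of equal slope preserves effectivity. So expanding the $\varepsilon$ classes gives $\sum U(\gamma)\varepsilon^\mu_\gamma=\sum S^{\log}(\gamma)\delta^\mu_\gamma$. For $C=S$ or $C=S^{\log}$, put
\[f(t)=\sum_{\substack{|\gamma|=\alpha\\\gamma\ \mu_t\text{-effective}}}C(\gamma;\mu_t,\mu')\,\delta_\gamma^{\mu_t}\,.\]
As $S(\gamma;\mu',\mu')=0$ for $n>1$, the value $f(1)$ is $\delta_\alpha^{\mu'}$ or $\varepsilon_\alpha^{\mu'}$, respectively. It is enough to show that $f$ is locally constant.

\smallskip
\textit{Step 2: A finite set of tuples.} Fix $t$. To \emph{refine} a tuple will mean to replace each entry by the classes of the summands in a direct sum decomposition, possibly trivial, of a $\mu_t$-semistable object of that class. Let $\CF$ be the set of refinements of tuples in $\CF_\alpha$. It is closed under refinement and its tuples are $\mu_t$-effective. By Assumption \ref{ass}(3), it is finite and all entries are permissible.

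Take $s$ so close to $t$ that $\mu_t$ dominates $\mu_s$ at all entries of tuples in $\CF_\alpha\cup\CF$, and that strict $\mu_t$-inequalities between these entries hold for $\mu_s$ too. In these classes, $\mu_s$-semistable objects are $\mu_t$-semistable. Hence all terms of $f(t)$ and $f(s)$ with non-zero coefficient are indexed by $\CF$; for $C=S^{\log}$ this follows from \eqref{eq: inverse}.

\smallskip
\textit{Step 3: Substitution.} Apply Theorem \ref{thm: dominant} to each factor of each term of $f(t)$. The result is a combination of the $\delta_\gamma^{\mu_s}$ with $\gamma\in\CF$ and $\gamma$ $\mu_s$-effective. Call the $i$-th gap of such a $\gamma$ \emph{removable} if
\[\mu_t(\gamma_i)=\mu_t(\gamma_{i+1})\quad\text{and}\quad\mu_s(\gamma_i)>\mu_s(\gamma_{i+1})\,.\]
The coefficient of $\delta_\gamma^{\mu_s}$ is $\sum_\beta C(\beta;\mu_t,\mu')$, where $\beta$ is obtained from $\gamma$ by merging entries across an arbitrary set of removable gaps. All such $\beta$ are $\mu_t$-effective.

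Merging does not change the factors of \eqref{eq: S} at the remaining gaps. So for $C=S$ the coefficient is
\[\prod_{i=1}^{n-1}\Big(\one\{i\text{ is removable}\}+\one\{\mu_t(\gamma_i)>\mu_t(\gamma_{i+1})\}-\one\{\mu'(\gamma_{\leq i})>\mu'(\gamma_{>i})\}\Big)\,.\]
By the choice of $s$, the first two terms add up to $\one\{\mu_s(\gamma_i)>\mu_s(\gamma_{i+1})\}$. The product is therefore $S(\gamma;\mu_s,\mu')$. For $C=S^{\log}$, apply this identity inside each block of the defining sum to get $S^{\log}(\gamma;\mu_s,\mu')$. In both cases $f(t)=f(s)$.
\end{proof}

\begin{remark}\label{rmk: joycepath}
Definition \ref{def: path} is our own explicit formulation of the condition on the path. In \cite[Section 5.5]{KM} the condition is given by reference to \cite[Assumption 5.3]{Jo2}, with $S$ in place of $U$. We do not claim that the two formulations are equivalent, but the theorem holds with either. Along a path satisfying that assumption, the formal argument of \cite[Section 11]{Jo2} deduces the formulas of Theorem \ref{thm: general} from the dominant formula, using only associativity and identities among the coefficients. This is how they are deduced in \cite{KM}, and Theorem \ref{thm: dominant} supplies the dominant formula under their hypotheses.
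\end{remark}

\end{document}
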